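\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{thm}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\bE{\mathbf{E}}
\def\br{\mathbf{r}}
\def\bu{\mathbf{u}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\Sel{\mathrm{Sel}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\li}{li}

\title[2-Selmer ranks of simultaneous quadratic twists]
{On the undecidability of 2-Selmer ranks of simultaneous quadratic twists of elliptic curves}
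\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the vectors of $2$-Selmer ranks obtained by twisting finitely many elliptic curves by the same quadratic character. We construct elliptic curves $E_1,\dots,E_m$ over $\Q$ for which every recursively enumerable set is obtained from the set of these vectors by linear conditions and a linear projection. No algorithm decides whether a given linear equation between the $2$-Selmer ranks of $E_1^d,\dots,E_m^d$ has a solution $d$, or whether its solutions have density zero. We prove the same for the $2$-torsion of Shafarevich--Tate groups, with $d$ running over the squarefree multiples of a fixed integer.
\end{abstract}

\maketitle

\section*{Introduction}

For an elliptic curve $E$ over $\Q$ and a squarefree integer $d$, write $E^d$ for the quadratic twist of $E$ by $d$, and put $r_2(E^d):=\dim_{\F_2}\Sel_2(E^d)$. To a tuple $\bE=(E_1,\dots,E_m)$ of elliptic curves we attach the vectors
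$$
\br(d):=(r_2(E_1^d),\dots,r_2(E_m^d))
$$
and the set
$$
A_\bE:=\{\br(d): d\text{ squarefree}\}\subset\Z^m .
$$
Can this set be described?

For one curve the answer is yes. Following work of Mazur--Rubin \cite{MR} and Klagsbrun--Mazur--Rubin \cite{KMR}, Yu \cite{Yu} proved, over any number field, that $r\in A_E$ implies $r+2\in A_E$. Thus $A_E$ is a union of at most two arithmetic progressions. Over $\Q$, the frequencies of the ranks are the subject of work of Heath-Brown \cite{HB}, Swinnerton-Dyer \cite{SD}, Kane \cite{Kane}, Pan--Tian \cite{PT} and Smith \cite{Smith}. Several curves must be twisted at once in applications to rational points \cite{SSD} and in the study of Selmer companions \cite{MRcomp,Yucomp}. The case $m=1$ suggests that $A_\bE$ should be described by linear inequalities and parity conditions.

We show that there is no such description in general. By a \emph{slice} we mean a subset of $\Z^m$ defined by finitely many linear equations and congruences, not necessarily homogeneous. Selmer ranks are computable, so a linear image of the intersection of $A_\bE$ with a slice is recursively enumerable. Our first theorem says that nothing more is true.

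\begin{introthm}\label{universal}
There are elliptic curves $E_1,\dots,E_m$ over $\Q$, with all $2$-torsion points rational, and a linear form $\ell:\Q^m\to\Q$ with the following property. For every recursively enumerable set $W\subset\Z_{\ge0}$ there is a slice $H$ such that
$$
\ell(A_\bE\cap H)=W .
$$
Moreover, for each $x\in W$, the set of $d$ with $\br(d)\in H$ and $\ell(\br(d))=x$ has positive lower density.
\end{introthm}

For instance, the set of prime numbers arises in this way. A single linear equation already gives an unsolvable problem.

\begin{introthm}\label{undecidable}
For the curves of Theorem \ref{universal}, there is no algorithm which, given integers $a_1,\dots,a_m,b$, decides whether
\begin{equation}\label{oneequation}
a_1r_2(E_1^d)+\dots+a_mr_2(E_m^d)=b
\end{equation}
for some squarefree $d$. There is also no algorithm which decides whether the solutions of \eqref{oneequation} have density zero.
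\end{introthm}

In particular, the smallest solution of a solvable equation \eqref{oneequation} is not bounded by any computable function of the coefficients. Taking products of the $E_i$, we also see that one cannot decide, given abelian varieties $A,B$ over $\Q$ and an integer $b$, whether $r_2(A^d)-r_2(B^d)=b$ for some $d$.

Theorems \ref{universal} and \ref{undecidable} are proved in Section \ref{secparity}. In Section \ref{secsha} we obtain their analogue for Shafarevich--Tate groups, without assuming that these groups are finite.

\begin{introthm}\label{sha}
There are elliptic curves $E_1,\dots,E_m$ over $\Q$ and a squarefree integer $D$ such that the conclusions of Theorems \ref{universal} and \ref{undecidable} hold when $r_2(E_i^d)$ is replaced by $\dim_{\F_2}\Sha(E_i^d)[2]$ and $d$ runs over the squarefree multiples of $D$.
\end{introthm}

These results come from an exact determination of the differences of Selmer ranks in an explicit family. For a positive integer $c$, let
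$$
E_{(c)}:\ y^2=x\bigl(x-(1+144c)^2\bigr)\bigl(x-(1-144c)^2\bigr).
$$
The following theorem combines Theorem \ref{formula} and Theorem \ref{realize}.

\begin{introthm}\label{pencil}
Let $c_1,\dots,c_k\ge5$ be distinct primes, and put $c_I=\prod_{i\in I}c_i$ for $I\subset\{1,\dots,k\}$. Let $D$ be the product of the primes $p\ge5$ that divide some $c_I(1-144^2c_I^2)$.
\begin{enumerate}
\item For every squarefree multiple $d$ of $D$ there are alternating matrices $B_1,\dots,B_k$ over $\F_2$, all of the same size, such that
\begin{equation}\label{pencileq}
r_2(E_{(1)}^d)-r_2(E_{(c_I)}^d)=\rk\sum_{i\in I}B_i\qquad\text{for all }I.
\end{equation}
\item Conversely, for any such matrices, the squarefree multiples $d$ of $D$ satisfying \eqref{pencileq} have positive lower density.
\end{enumerate}
\end{introthm}

The curves in Theorem \ref{pencil} depend on the number of matrices but not on their size. In Section \ref{secencode} we use matrices of unbounded size to encode arbitrary Diophantine equations.

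Our curves have cyclic $4$-isogenies. Klagsbrun \cite{Klagsbrun} found that such isogenies can constrain the Selmer ranks of twists. The closest earlier result to Theorem \ref{pencil} is Smith's description of the $2$-Selmer ranks of the twists of a single curve with one balanced isogeny, in terms of an isogeny Selmer group and one random alternating matrix \cite[\S1.1]{Smith}. Here many curves share the same isogeny Selmer groups, and the matrix depends linearly on the curve. On the side of linear algebra, we use the classical constructions of von Staudt. They were applied to undecidability by Lipshitz \cite{Lipshitz} and K\"uhne--Yashfe \cite{KY}, among others. The idea of encoding Diophantine equations in finitely presented algebras appears in work of Anick \cite{Anick}.

\section{Preliminaries}

\begin{defn}
Let $\cQ:=\Q^\times/(\Q^\times)^2$, and let $\cQ_v:=\Q_v^\times/(\Q_v^\times)^2$ for a place $v$. We write the Hilbert symbol $(\ ,\ )_v$ additively, with values in $\F_2$. If $T$ is a finite set of places containing $2$ and $\infty$, then $\cQ(T)$ denotes the subgroup of $\cQ$ generated by $-1$ and the primes in $T$.
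\end{defn}

\begin{lem}\label{selfdual}
The group $\cQ(T)$ embeds in $\bigoplus_{v\in T}\cQ_v$, and its image is its own orthogonal complement for the sum of the Hilbert symbols.
\end{lem}

\begin{proof}
Signs and valuations show that the map is injective. The image is isotropic by Hilbert reciprocity. It has dimension $|T|$, and the ambient space has dimension $2|T|$.
\end{proof}

\begin{defn}
Let $E$ be the elliptic curve $y^2=(x-e_1)(x-e_2)(x-e_3)$ with $e_i\in\Z$, so that $E^d$ is $y^2=\prod_i(x-de_i)$. Let $\alpha_v(E,d)\subset\cQ_v^2$ be the image of $E^d(\Q_v)$ under the Kummer map, which is $(x,y)\mapsto(x-de_1,x-de_2)$ away from the $2$-torsion. Then $\Sel_2(E^d)$ is the group of elements of $\cQ^2$ that lie in $\alpha_v(E,d)$ for every $v$. Put
$$
h_v(E,d):=\dim_{\F_2}\alpha_v(E,1)/(\alpha_v(E,1)\cap\alpha_v(E,d)).
$$
\end{defn}

\begin{lem}\label{kummer}
Let $E$ be as above.
\begin{enumerate}
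\item The group $\alpha_v(E,d)$ is its own orthogonal complement for the pairing $\langle(\eta,\xi),(\eta',\xi')\rangle=(\eta,\xi')_v+(\eta',\xi)_v$.
\item The images of $(de_1,0)$ and $(de_2,0)$ are
$$
\bigl((e_1-e_2)(e_1-e_3),\,d(e_1-e_2)\bigr),\qquad\bigl(d(e_2-e_1),\,(e_2-e_1)(e_2-e_3)\bigr).
$$
\item If $p$ is an odd prime, then $\alpha_p(E,d)$ has order $4$.
\item Let $p$ be an odd prime dividing no $e_i-e_j$ with $i\ne j$. If $\ord_p(d)$ is even, then $\alpha_p(E,d)$ consists of the pairs of unit classes. For every $d$, the integer $h_p(E,d)$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is Tate local duality. Assertions (2), (3) and the first part of (4) are standard facts about $2$-descent; see \cite[Chapter X]{Silverman} and \cite[\S2]{MR}. In (4), if $\ord_p(d)$ is odd, the two elements in (2) generate $\alpha_p(E,d)$, and no nontrivial element is a pair of unit classes. So $h_p(E,d)$ is always $0$ or $2$.
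\end{proof}

The next result goes back to Kramer \cite{Kramer}. For this form, see \cite[Theorem 3.9 and Lemma 5.2]{KMR} or \cite[Theorem 2.5]{Yu}.

\begin{thm}[Kramer]\label{parity}
We have $r_2(E^d)\equiv r_2(E)+\sum_vh_v(E,d)\pmod 2$.
\end{thm}

\begin{thm}[R\'edei--Reichardt, Fouvry--Kl\"uners]\label{fourrank}
For a fundamental discriminant $\Delta$, let $\rho_4(\Delta)$ be the $4$-rank of the narrow class group of $\Q(\sqrt\Delta)$.
\begin{enumerate}
\item There are exactly $2^{\rho_4(\Delta)}$ unordered factorizations $\Delta=\Delta_1\Delta_2$, with each factor equal to $1$ or a fundamental discriminant, such that $\bigl(\frac{\Delta_1}{p}\bigr)=1$ for all primes $p\mid\Delta_2$ and $\bigl(\frac{\Delta_2}{p}\bigr)=1$ for all primes $p\mid\Delta_1$.
\item We have $\sum_{0<\Delta\le X}2^{\rho_4(\Delta)}=O(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite{RR} for (1), and \cite[Theorem 1]{FK} for (2).
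\end{proof}

\section{Comparing Selmer groups of curves with a cyclic $4$-isogeny}

\begin{defn}
For integers $a,b$ with $ab(a^2-b^2)\neq0$, let $E_{a,b}$ be the curve
$$
y^2=x(x-a^2)(x-b^2),
$$
with $(e_1,e_2,e_3)=(0,a^2,b^2)$. Let $P(E_{a,b})$ be the set of primes $p\ge5$ dividing $ab(a^2-b^2)$.

Put $\mathfrak a_2=8\Z_2$, and $\mathfrak a_p=p\Z_p$ for odd $p$, so that $1+\mathfrak a_p$ consists of squares. We call $E_{a,b}$ \emph{flat at $p$} if $1-b^2/a^2\in\mathfrak a_p^2$. We say that $E_{a,b}$ has \emph{type} $c\in\cQ$ if it is flat at $2$ and $3$, and $a^2-b^2=c$ in $\cQ$.
\end{defn}

\begin{exa}\label{standard}
The curve $E_{(c)}$ is $E_{a,b}$ with $a=1+144c$ and $b=1-144c$. Since $a^2-b^2=24^2c$, it has type $c$. It is also flat at every prime $p\ge5$ with $p^2\mid c$.
\end{exa}

\begin{lem}\label{local}
Let $E=E_{a,b}$ and $c=a^2-b^2$. Suppose that one of the following holds:
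\begin{itemize}
\item $v=\infty$;
\item $v$ is an odd prime and $\ord_v(d)$ is odd;
\item $E$ is flat at $v$.
\end{itemize}
Then $(1,\xi)\in\alpha_v(E,d)$ if and only if $(\xi,d)_v=0$, and $\alpha_v(E,d)$ is generated by these elements and $(d,c)$.
\end{lem}

\begin{proof}
By Lemma \ref{kummer}(2), the image of the $2$-torsion is generated by $(1,-d)$ and $(d,c)$. We claim that the first coordinate of every element of $\alpha_v(E,d)$ lies in $\langle d\rangle\subset\cQ_v$.

For $v=\infty$ this is clear if $d<0$, and if $d>0$ every real point has $x\ge0$. In the second case, $(1,-d)$ and $(d,c)$ are independent, so they generate $\alpha_v(E,d)$ by Lemma \ref{kummer}(3). In the third case, put $\tau=1-b^2/a^2$. Let $(x,y)$ be a point that is not $2$-torsion, and write $x=da^2(1+u)$. Then
$$
y^2=x\,(da^2)^2\,u(u+\tau).
$$
If $u\in\mathfrak a_v$, then $x=d$ in $\cQ_v$. Otherwise $\tau/u\in\mathfrak a_v$, so $u(u+\tau)$ is a square, and hence so is $x$. This proves the claim.

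The first coordinates thus form exactly the group $\langle d\rangle$. By Lemma \ref{kummer}(1), $(1,\xi)$ lies in $\alpha_v(E,d)$ if and only if $\xi$ is orthogonal to this group. Both assertions follow.
\end{proof}

\begin{defn}\label{forms}
For squarefree $d$, let $T=T(d)$ consist of $2,3,\infty$ and the primes dividing $d$. Define
\begin{align*}
V(d)&:=\{\eta\in\cQ(T):\eta\in\langle d\rangle\text{ in }\cQ_v\text{ for all }v\in T\},\\
V'(d)&:=\{\xi\in\cQ(T):(\xi,d)_v=0\text{ for all }v\in T\}.
\end{align*}
For $\eta\in V(d)$ and $v\in T$, let $\epsilon_v(\eta)\in\F_2$ be $0$ if $\eta$ is trivial in $\cQ_v$, and $1$ otherwise. This is a linear function of $\eta$. For $c\in\cQ(T)$, define a bilinear form on $V(d)$ by
$$
\gamma_c(\eta,\eta'):=\sum_{v\in T}\epsilon_v(\eta)\,\epsilon_v(\eta')\,(c,d)_v .
$$
\end{defn}

\begin{lem}\label{alternating}
The form $\gamma_c$ is alternating, its radical contains $d$, and $\gamma_{cc'}=\gamma_c+\gamma_{c'}$.
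\end{lem}

\begin{proof}
We have $\epsilon_v(\eta)(c,d)_v=(c,\eta)_v$, and $\epsilon_v(d)=1$ whenever $(c,d)_v\ne0$. So $\gamma_c(\eta,\eta)$ and $\gamma_c(\eta,d)$ both equal $\sum_{v\in T}(c,\eta)_v=0$. The last assertion is clear.
\end{proof}

\begin{thm}\label{formula}
Suppose that $E$ has type $c$, and that $d$ is squarefree and divisible by every prime in $P(E)$. Then $c\in\cQ(T(d))$, and
$$
r_2(E^d)=\dim V(d)+\dim V'(d)-\rk\gamma_c .
$$
\end{thm}

\begin{proof}
The first assertion is clear. Lemma \ref{kummer}(4) applies outside $T=T(d)$, and Lemma \ref{local} applies at every place of $T$. Therefore $\Sel_2(E^d)$ consists of the pairs $(\eta,\xi)\in V(d)\times\cQ(T)$ such that
$$
\xi c^{\epsilon_v(\eta)}\in\langle d\rangle^\perp\subset\cQ_v\qquad\text{for all }v\in T .
$$
Fix $\eta$. The possible $\xi$, if there are any, form a coset of $V'(d)$. One exists if and only if the element $(c^{\epsilon_v(\eta)})_{v\in T}$ lies in the sum of $\cQ(T)$ and $\bigoplus_{v\in T}\langle d\rangle^\perp$. By Lemma \ref{selfdual}, the orthogonal complement of this sum is $V(d)$. The pairing of our element with $\eta'\in V(d)$ is
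$$
\sum_{v\in T}\epsilon_v(\eta)(c,\eta')_v=\gamma_c(\eta,\eta').
$$
So $\xi$ exists exactly when $\eta$ lies in the radical of $\gamma_c$.
\end{proof}

\section{Prescribing alternating forms by twisting}

In this section we show that the forms $\gamma_c$ can be chosen freely, for a positive proportion of $d$. We add one prime at a time to a collection of local twists, in the manner of \cite{SD} and \cite{KMRmarkov}, and pass to a global twist only at the end.

\begin{defn}
A \emph{state} $s=(n,(d_p)_{p\mid n})$ consists of a positive squarefree integer $n$ prime to $6$ and, for each prime $p\mid n$, a class $d_p\in\cQ_p$ of odd valuation. There are $2^{\omega(n)}$ states over $n$, where $\omega(n)$ is the number of primes dividing $n$. An \emph{extension} of $s$ by a prime $q\nmid6n$ is a state over $nq$ with the same $d_p$ for $p\mid n$.

Let $V_s\subset\cQ$ be the group of positive divisors $\eta$ of $n$ such that $\eta\equiv1\pmod{24}$ and $\eta\in\langle d_p\rangle$ for all $p\mid n$. On $V_s$ we put
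$$
\gamma_c(\eta,\eta'):=\sum_{p\mid n}\ord_p(\eta)\ord_p(\eta')\,(c,d_p)_p .
$$
\end{defn}

Let $G_n$ be $(\Z/24n\Z)^\times$ modulo squares, a group of order $2^{\omega(n)+3}$. For a positive divisor $t$ of $n$ and a prime $q\nmid6n$, the conditions
$$
tq\equiv1\pmod{24},\qquad tq\in\langle d_p\rangle\ \text{ for all }p\mid n
$$
prescribe $q$ modulo $24$ and each symbol $\bigl(\frac qp\bigr)$. They therefore say that $q$ lies in a certain class $g_s(t)\in G_n$. If $g_s(t)=g_s(t')$, then $tt'\in V_s$. When $q\in g_s(n)$, we say that the integer $d=nq$ \emph{closes} $s$.

\begin{lem}\label{reciprocity}
Let $s$ be a state over $n$.
\begin{enumerate}
\item If $\eta\in V_s$ and $q\in g_s(t)$, then $\eta$ is a square modulo $q$ if and only if $\sum_{p\mid n}\ord_p(\eta)\ord_p(t)(-1,d_p)_p=0$.
\item If $d$ closes $s$, then $V(d)=V_s\oplus\langle d\rangle$, and the two definitions of $\gamma_c$ agree on $V_s$. Moreover $\dim V_s\le\rho_4(d)$.
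\end{enumerate}
\end{lem}

\begin{proof}
Since $\eta$ is a square at $2$, $3$ and $\infty$, reciprocity gives $(\eta,tq)_q=\sum_{p\mid n}(\eta,tq)_p$. Now (1) follows from $(d_p,d_p)_p=(-1,d_p)_p$.

In (2), $d=nq$ is a square at $2$, $3$ and $\infty$, and equals $d_p$ at each $p\mid n$. Hence the elements of $V(d)$ prime to $q$ are the elements of $V_s$ that are squares modulo $q$. For $t=n$, the sum in (1) counts the primes $p\equiv3\pmod4$ dividing $\eta$. It vanishes because $\eta\equiv1\pmod 4$. So $V(d)=V_s\oplus\langle d\rangle$, and the forms visibly agree. Finally, distinct elements $\eta\in V_s$ give distinct factorizations $d=\eta\cdot(d/\eta)$ of the kind counted in Theorem \ref{fourrank}(1).
\end{proof}

\begin{lem}\label{bv}
Let $f(n,g)\in[0,1]$ be given for positive squarefree $n$ prime to $6$ and $g\in G_n$. Let $\bar f(n)$ be its mean over $G_n$. Then
$$
\sum_{n\le X^{1/4}}\ \sum_{\substack{X^{1/2}<q\le X/n\\ q\text{ prime}}}f(n,q)\ \ge\ \frac{X}{2\log X}\sum_{n\le X^{1/4}}\frac{\bar f(n)}{n}-O\Bigl(\frac X{\log X}\Bigr).
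$$
The products $nq$ occurring on the left are distinct.
\end{lem}

\begin{proof}
Let $M<2X^{1/4}$ be a power of $2$, and put $x=X/M$. For $M/2<n\le M$ we have $X/2n<x\le X/n$, and
$$
\sum_{q\le x,\ q\nmid6n}f(n,q)\ \ge\ \bar f(n)\li(x)-24n\max_{(r,24n)=1}\Bigl|\pi(x;24n,r)-\frac{\li(x)}{\varphi(24n)}\Bigr| .
$$
For large $X$ we have $\li(x)\ge X/(2n\log X)$. Since $M=O(x^{1/3})$, the Bombieri--Vinogradov theorem \cite[Chapter 28]{Davenport} bounds the sum of the maxima over $n\le M$ by $O(x/\log^2x)$. The error terms for one $M$ thus total $O(X/\log^2X)$, and there are $O(\log X)$ values of $M$. Discarding the primes $q\le X^{1/2}$ costs at most $X^{3/4}$. The products are distinct because $q$ is the largest prime factor of $nq$.
\end{proof}

\begin{defn}
For a set $\cS$ of states, put
$$
w(\cS,X):=\sum_{s\in\cS,\ n\le X}\frac1{2^{\omega(n)}n}.
$$
We call $\cS$ \emph{thick} if $\liminf_{X\to\infty}w(\cS,X)/\log X>0$.
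\end{defn}

\begin{lem}\label{thick}
Let $\cS$ be a set of states.
\begin{enumerate}
\item The number of $d\le X$ that close a state in $\cS$ is at least
$$
\frac{X}{16\log X}\,w(\cS,X^{1/4})-O\Bigl(\frac{X}{\log X}\Bigr).
$$
\item Suppose that $\cS$ is thick, and let $\kappa>0$. For each $s\in\cS$, let $\Phi_s\subset G_n$ satisfy $|\Phi_s|\ge\kappa|G_n|$. Let $\cS'$ contain an extension of $s$ by $q$ whenever $s\in\cS$ and the class of $q$ lies in $\Phi_s$. Then $\cS'$ is thick.
\end{enumerate}
\end{lem}

\begin{proof}
Distinct states over $n$ have distinct classes $g_s(n)$. For (1), apply Lemma \ref{bv} to the indicator function of these classes, for $s\in\cS$. For (2), apply it to
$$
f(n,g)=2^{-\omega(n)}\,\#\{s\in\cS\text{ over }n: g\in\Phi_s\}.
$$
This shows that the sum of $2^{-\omega(n')}$, taken over the states in $\cS'$ lying over integers $n'\le X$, is at least a positive constant times $X$ for all large $X$. Partial summation finishes the proof.
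\end{proof}

\begin{lem}\label{start}
Let $n_0$ be a positive squarefree integer prime to $6$. The set of states with $n_0\mid n$ and $V_s=0$ is thick.
\end{lem}

\begin{proof}
The set of all states with $n_0\mid n$ is thick. Let $\mathcal B_R$ be the set of states with $\dim V_s>R$. By Lemma \ref{reciprocity}(2) and Theorem \ref{fourrank}(2), only $O(2^{-R}X)$ integers $d\le X$ close a state in $\mathcal B_R$. Lemma \ref{thick}(1) then gives
$$
\limsup_{X\to\infty}w(\mathcal B_R,X)/\log X=O(2^{-R}).
$$
Hence, for some $R$, the set of states with $n_0\mid n$ and $\dim V_s\le R$ is thick.

Suppose that $R\ge1$. For $s$ in this set, let $\Phi_s$ consist of the classes of $q$ such that
\begin{itemize}
\item $q\notin g_s(t)$ for all $t\mid n$, and
\item if $V_s\ne0$, some element of $V_s$ is not a square modulo $q$.
\end{itemize}
The first condition excludes at most $1/8$ of $G_n$, and the second at most $1/2$. Let $s'$ be an extension of $s$ by such a prime. By the first condition, no element of $V_{s'}$ is divisible by $q$. So $V_{s'}$ consists of the elements of $V_s$ that are squares modulo $q$, and $\dim V_{s'}\le R-1$. By Lemma \ref{thick}(2), we may replace $R$ by $R-1$. We repeat this until $R=0$.
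\end{proof}

\begin{thm}\label{realize}
Let $D$ be a positive squarefree integer prime to $6$, and let $c_1,\dots,c_k$ be distinct primes dividing $D$. Let $\beta_1,\dots,\beta_k$ be alternating forms on $\F_2^N$. Then, for a set of squarefree multiples $d$ of $D$ of positive lower density, there is an isomorphism $V(d)/\langle d\rangle\cong\F_2^N$ taking $\gamma_{c_i}$ to $\beta_i$ for every $i$.
\end{thm}

\begin{proof}
For linear forms $\lambda,\mu$ over $\F_2$ we have
$$
\lambda\otimes\mu+\mu\otimes\lambda=(\lambda+\mu)\otimes(\lambda+\mu)+\lambda\otimes\lambda+\mu\otimes\mu .
$$
We can therefore write $\beta_i=\sum_{j\in J_i}\lambda_j\otimes\lambda_j$ with disjoint finite index sets $J_i$. Let $J$ be their union. By Dirichlet's theorem, choose distinct primes $p_j\equiv1\pmod4$ not dividing $D$, for $j\in J$, such that $c_i$ is a nonresidue modulo $p_j$ exactly when $j\in J_i$. Put $n_0=D\prod_jp_j$, and let $z_1,\dots,z_N$ be a basis of $\F_2^N$.

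We show by induction on $r\le N$ that there is a thick set of states $s$ with $n_0\mid n$, for each of which $V_s$ has a basis $\eta_1,\dots,\eta_r$ satisfying
\begin{equation}\label{induction}
\ord_{p_j}(\eta_l)=\lambda_j(z_l),\qquad\gamma_{c_i}(\eta_l,\eta_{l'})=\beta_i(z_l,z_{l'})\quad(l\neq l')
\end{equation}
for all $i$ and $j$. The case $r=0$ is Lemma \ref{start}.

Let $s$ be such a state, with $r<N$. Consider the positive divisors $t$ of $n$ such that $\ord_{p_j}(t)=\lambda_j(z_{r+1})$ for all $j$, and
\begin{equation}\label{homogeneous}
\sum_{p\mid n,\ p\notin\{p_j\}}\ord_p(t)\ord_p(\eta_l)\,(c,d_p)_p=0
\end{equation}
for all $l\le r$ and $c\in\{-1,c_1,\dots,c_k\}$. The conditions \eqref{homogeneous} are homogeneous linear conditions on the exponents of $t$ away from the $p_j$. So there are at least $2^{\omega(n)-|J|-r(k+1)}$ such $t$. Let $\Phi_s$ be the set of their classes $g_s(t)$. Each class comes from at most $|V_s|=2^r$ divisors, so
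$$
|\Phi_s|\ge2^{-|J|-r(k+2)-3}\,|G_n| .
$$

For a prime $q$ with class in $\Phi_s$, choose one such $t$ with $q\in g_s(t)$. Extend $s$ to $s'$ by setting $d_q=tq$. Then $\eta_{r+1}:=tq$ belongs to $V_{s'}$. By Lemma \ref{reciprocity}(1), the congruences $p_j\equiv1\pmod4$, and \eqref{homogeneous} with $c=-1$, each $\eta_l$ with $l\le r$ is a square modulo $q$. Hence $V_{s'}=V_s\oplus\langle\eta_{r+1}\rangle$. The forms are unchanged on $V_s$, and \eqref{homogeneous} with $c=c_i$ gives
$$
\gamma_{c_i}(\eta_l,\eta_{r+1})=\sum_{j\in J_i}\lambda_j(z_l)\lambda_j(z_{r+1})=\beta_i(z_l,z_{r+1}).
$$
So $s'$ satisfies \eqref{induction} for $r+1$. These states form a thick set by Lemma \ref{thick}(2), which completes the induction.

By Lemma \ref{thick}(1), the integers $d$ that close the states obtained for $r=N$ have positive lower density. They have the required property by Lemma \ref{reciprocity}(2) and Lemma \ref{alternating}.
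\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
By Example \ref{standard}, Theorem \ref{formula} and Lemma \ref{alternating}, the left side of \eqref{pencileq} is the rank of $\sum_{i\in I}\gamma_{c_i}$ on $V(d)/\langle d\rangle$. This gives (1), and Theorem \ref{realize} gives (2).
\end{proof}

\section{Encoding Diophantine equations by ranks}\label{secencode}

We first express arithmetic through the dimensions of spaces joined by linear maps, and then express linear maps through alternating forms. We take the spaces over $\F_4$ because alternating forms have even rank.

\begin{defn}
A \emph{system} consists of finitely many symbols $M_0,M_1,\dots$ for spaces, finitely many symbols for linear maps between them, and finitely many equations between sums of composites of these maps and identity maps. A \emph{solution} is a choice of finite-dimensional $\F_4$-vector spaces and $\F_4$-linear maps satisfying the equations. A system \emph{represents} a set $W\subset\Z_{\ge0}^j$ if $W$ is the set of vectors $(\dim M_1,\dots,\dim M_j)$ coming from solutions with $\dim M_0=1$.
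\end{defn}

\begin{prop}\label{dprm}
Every recursively enumerable subset of $\Z_{\ge0}^j$ is represented by a system.
\end{prop}

\begin{proof}
Representable relations are closed under existential quantification. They are also closed under conjunction: take the union of two systems, sharing only $M_0$ and the spaces that correspond to common variables. Maps between direct sums may be used, since they are matrices of maps. We can require a map to be injective, surjective or bijective by introducing a left, right or two-sided inverse. So the relations $x=1$, $x=y$ and $x+y=z$ are representable.

By the theorem of Davis--Putnam--Robinson--Matiyasevich \cite{Davis}, every recursively enumerable set is a projection of the set of solutions in $\Z_{\ge0}$ of a polynomial equation with integer coefficients. It remains to represent multiplication. Since $\binom{x+y}2=\binom x2+\binom y2+xy$, it suffices to represent $y=\binom x2$.

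We do this by comparing $fg$ with $gf$, as in Flanders' theorem \cite{Flanders}. Let $\nu$ be an endomorphism of a space $M$. A \emph{ladder} over $(M,\nu)$ consists of a space $M'$, an injection $f:M'\to M\oplus M'$ and a surjection $g:M\oplus M'\to M'$ such that
$$
fg=\nu\oplus\nu',\qquad\text{where }\nu':=gf .
$$
The identity $(fg)^{j+1}=f\nu'^{\,j}g$ gives $\rk\nu^{j+1}+\rk\nu'^{\,j+1}=\rk\nu'^{\,j}$ for $j\ge0$. Summing over $j$, we get
\begin{equation}\label{ladder}
\sum_{j\ge1}\rk\nu^j=\dim M'-\lim_{j\to\infty}\rk\nu'^{\,j}.
\end{equation}
In particular, $\nu$ is nilpotent.

Conversely, let $\nu$ be nilpotent. Put $M'=\bigoplus_{j\ge1}\nu^jM$, so that $M\oplus M'=\bigoplus_{j\ge0}\nu^jM$. Let $g$ map the $j$-th summand onto the $(j+1)$-th by $\nu$, and let $f$ map the $(j+1)$-th summand into the $j$-th by inclusion. Both composites act as $\nu$ on each summand. This is a ladder in which $\nu'$ is nilpotent.

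Now consider the system asking for
\begin{itemize}
\item maps $\nu:M\to M$ and $\pi:M\to M_0$ with $(\nu,\pi):M\to M\oplus M_0$ injective,
\item a ladder $M'$ over $(M,\nu)$, and
\item a ladder over $(M',\nu')$.
\end{itemize}
Suppose that $\dim M_0=1$ and $\dim M=x$. In any solution, $\nu$ and $\nu'$ are nilpotent and $\nu$ has at most one Jordan block. So \eqref{ladder} gives $\dim M'=\binom x2$. A solution exists for every $x$, by taking $\nu$ to be a nilpotent Jordan block.
\end{proof}

\begin{defn}
Let $V$ be a finite-dimensional $\F_2$-vector space. An alternating form $\phi\in\bigwedge^2V^*$ has a \emph{normal form} $\sum_iu_i\wedge u_i'$, where the $u_i,u_i'$ are linearly independent. Their span $\supp\phi$ is the image of $\phi:V\to V^*$, and has dimension $\rk\phi$. Define
$$
\partial(\phi,\psi):=\rk\phi+\rk\psi-\rk(\phi+\psi)\ \ge0 .
$$
We call $\theta$ a \emph{summand} of $\psi$ if $\partial(\theta,\psi+\theta)=0$.
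\end{defn}

\begin{lem}\label{supports}
Let $\phi$ and $\psi$ be alternating forms on $V$.
\begin{enumerate}
\item We have $\partial(\phi,\psi)=0$ if and only if $\supp\phi\cap\supp\psi=0$. In that case $\supp(\phi+\psi)=\supp\phi\oplus\supp\psi$.
\item We have $\supp\phi\subset\supp\psi$ if and only if $\phi$ is a sum of $13$ summands of $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\supp(\phi+\psi)\subset\supp\phi+\supp\psi$. If $\partial(\phi,\psi)=0$, counting dimensions shows that the sum is direct and the inclusion is an equality. Conversely, if the supports meet trivially, normal forms of $\phi$ and $\psi$ add up to a normal form. This proves (1), and also the ``if'' part of (2).

Suppose that $\supp\phi\subset\supp\psi$. Take a normal form $\psi=\sum_iu_i\wedge u_i'$, and let $L$ and $L'$ be the spans of the $u_i$ and of the $u_i'$. Any basis of $L$ can serve as $(u_i)$, for a suitable basis $(u_i')$ of $L'$. Every partial sum of a normal form of $\psi$ is a summand. We treat separately the three components of $\phi$ in
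$$
\textstyle\bigwedge^2L\ \oplus\ \bigwedge^2L'\ \oplus\ (L\otimes L').
$$

Choose $(u_i)$ so that the first component is $\sum_{i\le h}u_{2i-1}\wedge u_{2i}$. For $i\le h$, replace $u'_{2i-1}$ by $u'_{2i-1}+u_{2i}$ and $u'_{2i}$ by $u'_{2i}+u_{2i-1}$. This gives another normal form of $\psi$. So the first component is the sum of the two summands
$$
\sum_{i\le h}u_{2i-1}\wedge u'_{2i-1},\qquad\sum_{i\le h}u_{2i-1}\wedge(u'_{2i-1}+u_{2i}).
$$
By symmetry, the second component is also a sum of two summands.

The third component is $\sum_if(u_i)\wedge u_i'$ for an endomorphism $f$ of $L$ that does not depend on the basis. When $f$ is idempotent, we see by diagonalizing it that this is a summand. It is therefore enough to write any $f$ as a sum of $9$ idempotents. A matrix over $\F_2$ is the sum of its diagonal part, which is idempotent, and two strictly triangular matrices. A nilpotent matrix is a sum of two matrices of square zero: take alternate entries in its Jordan form. Finally, if $\nu^2=0$ and $e$ is a projection onto the image of $\nu$, then $e$ and $e+\nu$ are idempotents with sum $\nu$. This uses $1+2\cdot2\cdot2=9$ idempotents.
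\end{proof}

\begin{thm}\label{encode}
Given a system whose spaces include $M_0,M_1,M_2$, there are a finite-dimensional $\F_2$-vector space $C$, a finite list $\mathcal L$ of pairs of elements of $C$, and elements $t_0,t_1,t_2\in C$ for which the following two sets are equal:
\begin{itemize}
\item the set of vectors $(2\dim_{\F_4}M_i)_{i=0,1,2}$ coming from solutions of the system;
\item the set of vectors $(\rk\beta_{t_i})_{i=0,1,2}$, where $c\mapsto\beta_c$ is a linear map from $C$ to the alternating forms on some finite-dimensional $\F_2$-vector space, and $\partial(\beta_c,\beta_{c'})=0$ for all $(c,c')\in\mathcal L$.
\end{itemize}
\end{thm}

\begin{proof}
Step 1: modules. Let $R$ be the $\F_2$-algebra generated by a central element $\zeta$ with $\zeta^2+\zeta+1=0$, orthogonal idempotents $e_i$ with sum $1$, and an element $f=e_jfe_i$ for each map $f:M_i\to M_j$, subject to the equations of the system. Solutions are the same as finite $R$-modules $M$, with $M_i=e_iM$. By naming intermediate expressions, we obtain a finite presentation of $R$ whose generators include the identity $1$ and all $e_i$ and $1+e_i$, and whose relations have the form $z=yx$ or $z=x+y$.

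Step 2: subspaces. We describe such modules by finitely many unknown subspaces of an $\F_2$-vector space, subject to conditions of the forms $U\subset U'$ and $U\oplus U'=U''$. Each direct sum written below is given a name as a further unknown subspace.

Take three subspaces $A_1,A_2,A_3$ whose sum is direct. For each generator $x$ and each $i<j$, take $\Gamma_x^{ij}$ with
$$
\Gamma_x^{ij}\oplus A_j=A_i\oplus A_j .
$$
Thus $\Gamma_x^{ij}$ is the graph of a linear map $x^{ij}:A_i\to A_j$. Require also $\Gamma_1^{ij}\oplus A_i=A_i\oplus A_j$, so that $1^{ij}$ is an isomorphism. Since the characteristic is $2$, the condition
\begin{equation}\label{compose}
\Gamma_z^{13}\subset\Gamma_x^{12}\oplus\Gamma_y^{23}
\end{equation}
says that $z^{13}=y^{23}x^{12}$. For every generator $x$, impose it on the triples $(x,1,x)$ and $(1,x,x)$. If we identify $A_1,A_2,A_3$ with one space $M$ by means of $1^{12}$ and $1^{23}$, the three maps $x^{ij}$ become one endomorphism $x$ of $M$, and $1$ becomes the identity.

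Next, impose \eqref{compose} for each relation $z=yx$. For each relation $z=x+y$, take a subspace $\Delta$ with
$$
\Delta\oplus A_3=\Gamma_1^{12}\oplus A_3,\qquad\Delta\subset\Gamma_x^{13}\oplus A_2,\qquad\Gamma_z^{13}\subset\Delta\oplus\Gamma_y^{23}.
$$
The first two conditions say that $\Delta=\{(v,v,xv):v\in M\}$, and the third then says that $z=x+y$. Finally, for $i=0,1,2$, take $U_i$ and $U_i'$ with
$$
U_i\oplus U_i'=A_1,\qquad U_i\subset\Gamma^{12}_{1+e_i},\qquad U_i'\subset\Gamma^{12}_{e_i}.
$$
Since $A_1\cap\Gamma_x^{12}=\ker x$, these conditions say that $U_i=e_iM$ and $U_i'=\ker e_i$.

Every configuration satisfying our conditions thus gives an $R$-module $M$ with $U_i=e_iM$. Conversely, every finite $R$-module gives a configuration in $M^3$. In that configuration all the subspaces are stable under $\zeta$, so they have even dimension.

Step 3: forms. For each unknown subspace $U$, take an unknown alternating form $\phi_U$, whose support is to be $U$. By Lemma \ref{supports}(2), an inclusion $\supp\phi\subset\supp\psi$ can be expressed with $12$ new unknown forms $\theta_1,\dots,\theta_{12}$ by the equations
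$$
\partial(\theta_i,\psi+\theta_i)=0\quad(1\le i\le13),\qquad\text{where }\theta_{13}:=\phi+\theta_1+\dots+\theta_{12}.
$$
By Lemma \ref{supports}(1), the condition $U\oplus U'=U''$ is expressed by $\partial(\phi_U,\phi_{U'})=0$, together with the two inclusions between $\supp(\phi_U+\phi_{U'})$ and $\supp\phi_{U''}$.

Let $C$ have the unknown forms as a basis, let $\mathcal L$ list the pairs appearing in these equations, and let $t_i=\phi_{U_i}$. The supports of any forms satisfying the equations give a configuration as in Step 2. Conversely, every subspace of even dimension is the support of an alternating form, so the configuration attached to any finite $R$-module arises in this way.
\end{proof}

\section{Detecting ramification by the parity of $2$-Selmer ranks}\label{secparity}

Fix a recursively enumerable set $\cU\subset\Z_{\ge0}^2$ that is universal: every recursively enumerable subset of $\Z_{\ge0}$ equals $\{x:(e,x)\in\cU\}$ for some $e$. Such a set exists, and membership in it is undecidable. Fix a system representing $\cU$ (Proposition \ref{dprm}), and let $C,\mathcal L,t_0,t_1,t_2$ be given by Theorem \ref{encode}.

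Put $k=\dim C$, and choose distinct primes $c_1,\dots,c_k\ge5$. We identify $C$ with the subgroup of $\cQ$ that they generate, and represent its elements by positive squarefree integers. Let $D$ be as in Theorem \ref{pencil}. For $c\in C$, put $\sigma_c(d):=r_2(E_{(1)}^d)-r_2(E_{(c)}^d)$, and define
$$
\bu:=\Bigl(\sum_{(c,c')\in\mathcal L}(\sigma_c+\sigma_{c'}-\sigma_{cc'}),\ \sigma_{t_0},\ \sigma_{t_1},\ \sigma_{t_2}\Bigr).
$$

\begin{prop}\label{computes}
As $d$ runs over the squarefree multiples of $D$, the following hold.
\begin{enumerate}
\item We have $\bu(d)\in\Z_{\ge0}^4$.
\item If the first two coordinates of $\bu(d)$ are $0$ and $2$, then $\bu(d)=(0,2,2e,2x)$ for some $(e,x)\in\cU$.
\item If $(e,x)\in\cU$, then the set of $d$ with $\bu(d)=(0,2,2e,2x)$ has positive lower density.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{pencil}, we have $\sigma_c(d)=\rk\beta_c$ for a linear family $\beta$ of alternating forms, and every such family occurs with positive lower density. The first coordinate of $\bu(d)$ is the sum of the nonnegative integers $\partial(\beta_c,\beta_{c'})$ over $\mathcal L$. Now apply Theorem \ref{encode}.
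\end{proof}

It remains to express the condition $D\mid d$ through Selmer ranks.

\begin{lem}\label{detect}
Let $p\ge5$ be a prime. There are elliptic curves $F_1,\dots,F_4$ over $\Q$, with all $2$-torsion points rational, such that the function
$$
\delta_p(d):=r_2(F_1^d)-r_2(F_2^d)-r_2(F_3^d)+r_2(F_4^d)
$$
of the squarefree integer $d$ is bounded, and is even if and only if $p\mid d$.
\end{lem}

\begin{proof}
Since $p\ge5$, there is a positive integer $c$ with $p\nmid c(1-144^2c^2)$. Let $F_1=E_{(p^2c)}$, $F_2=E_{(c)}$ and
$$
\Sigma=\{2,3,\infty\}\cup P(F_1)\cup P(F_2).
$$
Choose an integer $u$ that is a nonsquare unit at $p$ and a square at the other places of $\Sigma$. Let $F_3=F_1^u$ and $F_4=F_2^u$.

The curves $F_1$ and $F_2$ have the same type. By Lemma \ref{kummer}(4) and Lemma \ref{local}, we have $\alpha_v(F_1,d)=\alpha_v(F_2,d)$ for all $d$ and all $v\notin\Sigma$. The Selmer groups of $F_1^d$ and $F_2^d$ therefore have the same kernel of localization at $\Sigma$, and its codimension in each is bounded. So $r_2(F_1^d)-r_2(F_2^d)$ is bounded. Applying this to $d$ and to $ud$ shows that $\delta_p$ is bounded.

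For $i=1,2$, Theorem \ref{parity} gives
$$
r_2(F_i^{ud})-r_2(F_i^d)\equiv\sum_v\bigl(h_v(F_i,ud)-h_v(F_i,d)\bigr)\pmod2 .
$$
The terms with $v\in\Sigma\setminus\{p\}$ vanish. By Lemma \ref{kummer}(4), the terms with $v\notin\Sigma$ are even, and so is the term with $v=p$ when $i=2$. Hence
$$
\delta_p(d)\equiv h_p(F_1,ud)+h_p(F_1,d)\pmod 2 .
$$
The curve $F_1$ is flat at $p$. By Lemma \ref{local}, we have $\alpha_p(F_1,1)=\{1\}\times\cQ_p$, and $h_p(F_1,d)$ is $0$ or $1$ according as $d$ is or is not a square in $\Q_p$. So $\delta_p(d)$ is odd exactly when one of $d$ and $ud$ is a square in $\Q_p$, that is, when $p\nmid d$.
\end{proof}

Let $\bE$ consist of the curves $E_{(c)}$ for $c\in C$, together with the four curves of Lemma \ref{detect} for each prime $p\mid D$. The coordinates of $\bu(d)$ and the integers $\delta_p(d)$ are then given by integral linear forms in $\br(d)$.

\begin{proof}[Proof of Theorem \ref{universal}]
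Let $\ell$ be half of the linear form giving the last coordinate of $\bu$. Given $W$, choose $e$ with $W=\{x:(e,x)\in\cU\}$. Let $H$ be the slice on which all the $\delta_p$ are even and the first three coordinates of $\bu$ are $0,2,2e$. The theorem follows from Lemma \ref{detect} and Proposition \ref{computes}.
\end{proof}

\begin{lem}\label{single}
Given $\mathbf w\in\Z_{\ge0}^4$, one can compute an integral linear form $\Lambda$ such that $\mathbf w$ is the only vector $\mathbf w'\in\Z_{\ge0}^4$ with $\Lambda(\mathbf w')=\Lambda(\mathbf w)$.
\end{lem}

\begin{proof}
Choose distinct primes $l_i>w_i$, and put $\Lambda(\mathbf w')=\sum_iw_i'\prod_{j\ne i}l_j$. The equation forces $w_i'\equiv w_i\pmod{l_i}$, hence $w_i'\ge w_i$, for each $i$. Since the coefficients are positive, $\mathbf w'=\mathbf w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
Let $p_0,\dots,p_{h-1}$ be the primes dividing $D$. Fix a positive integer $B$ with $|\delta_{p_i}(d)|\le B$ for all $i$ and $d$, and put $Q=2B+1$.

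Given $(e,x)$, let $\Lambda$ be the form of Lemma \ref{single} for $\mathbf w=(0,2,2e,2x)$. For each choice of even integers $b_0,\dots,b_{h-1}\in[-B,B]$, consider the equation
\begin{equation}\label{digits}
Q^h\Lambda(\bu(d))+\sum_{i<h}Q^i\delta_{p_i}(d)=Q^h\Lambda(\mathbf w)+\sum_{i<h}Q^ib_i .
\end{equation}
These are finitely many equations of the shape \eqref{oneequation}, and they can be computed from $(e,x)$.

Suppose that $d$ solves one of them. The integers in $[-B,B]$ are distinct modulo $Q$, so we find successively that $\delta_{p_i}(d)=b_i$ for all $i$. Then $D\mid d$ by Lemma \ref{detect}, and $\Lambda(\bu(d))=\Lambda(\mathbf w)$. Proposition \ref{computes}(1) and (2) give $\bu(d)=\mathbf w$ and $(e,x)\in\cU$.

Conversely, suppose that $(e,x)\in\cU$. By Proposition \ref{computes}(3) and Lemma \ref{detect}, every $d$ in a set of positive lower density solves one of the equations \eqref{digits}. So the solutions of at least one of them do not have density zero.

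An algorithm of either kind would therefore decide membership in $\cU$, which is impossible.
\end{proof}

\section{The case of Shafarevich--Tate groups}\label{secsha}

If all $2$-torsion points of $E$ are rational, then
\begin{equation}\label{shaformula}
\dim_{\F_2}\Sha(E)[2]=r_2(E)-2-\operatorname{rank}E(\Q).
\end{equation}
To cancel the Mordell--Weil ranks, we pair each curve with an isogenous curve of type $1$. This requires many congruent numbers, which we take from the following special case of \cite[Theorem 1.3]{Tian}.

\begin{thm}[Tian]\label{tian}
Let $n$ be a product of distinct primes, one congruent to $5$ and the others congruent to $1$ modulo $8$. If $\Q(\sqrt{-2n})$ has no ideal class of order $4$, then the elliptic curve $ny^2=x^3-x$ has rank $1$ over $\Q$.
\end{thm}

We keep $C,\mathcal L,t_0,t_1,t_2$ from Section \ref{secparity}. We now choose the primes $c_1,\dots,c_k$ to be congruent to $1$ modulo $8$, nonresidues modulo $5$, and residues modulo one another. This is possible by Dirichlet's theorem and quadratic reciprocity.

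\begin{lem}\label{isogenous}
For every $c\in C$ there are a curve $F_c$ of type $5c$ and a curve $F_c'$ of type $1$ that are isogenous over $\Q$.
\end{lem}

\begin{proof}
Let $n=5c$. Consider a factorization $-8n=\Delta_1\Delta_2$ as in Theorem \ref{fourrank}(1), with $\Delta_2$ even. Then $\Delta_1$ is a positive divisor of $n$. The condition at $2$ gives $\Delta_1\equiv1\pmod8$, so $5\mid\Delta_2$. If some $c_i$ divided $\Delta_1$, we would have $\bigl(\frac{\Delta_2}{c_i}\bigr)=\bigl(\frac5{c_i}\bigr)=-1$. Hence $\Delta_1=1$ and $\rho_4(-8n)=0$, and Theorem \ref{tian} applies.

Let $\mathcal C$ be the elliptic curve $nw^2=1-t^4$ with origin $(t,w)=(1,0)$. The map $(t,w)\mapsto(-t^2,tw)$ from $\mathcal C$ to $ny^2=x^3-x$ is nonconstant. The two curves are therefore isogenous, and $\mathcal C(\Q)$ has a point of infinite order. Since $\mathcal C(\Q_2)\times\mathcal C(\Q_3)$ is compact, there are rational points with $t\ne0,\pm1$ and with $t$ as close to $1$ as we like in both $\Q_2$ and $\Q_3$. Write $t=v/u$ with integers $u,v$, and put
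$$
F_c=E_{u^2,v^2},\qquad F_c'=E_{u^2+v^2,\,2uv}.
$$
For these two curves, $1-b^2/a^2$ equals $1-t^4$ and $(1-t^2)^2/(1+t^2)^2$ respectively. So both are flat at $2$ and $3$ when $t$ is close enough to $1$, and their types are $n$ and $1$.

The quotient of $E_{a,b}$ by the point $(0,0)$ is $y^2=x(x+(a+b)^2)(x+(a-b)^2)$. After a translation of $x$, this becomes $y^2=x(x-(a+b)^2)(x-4ab)$. For $(a,b)=(u^2,v^2)$, this is $F_c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sha}]
Take the curves $F_c$ and $F_c'$ for all $c\in C$. Let $D$ be the product of the primes in the union of the sets $P(F_c)$ and $P(F_c')$. It is divisible by $5c_1\cdots c_k$. For a squarefree multiple $d$ of $D$, redefine
$$
\sigma_c(d):=\dim_{\F_2}\Sha((F_c')^d)[2]-\dim_{\F_2}\Sha(F_c^d)[2].
$$
Isogenous curves have the same rank, so \eqref{shaformula} and Theorem \ref{formula} give $\sigma_c(d)=\rk\gamma_{5c}$. Redefine
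$$
\bu:=\Bigl(\sigma_1+\sum_{(c,c')\in\mathcal L}(\sigma_1+\sigma_c+\sigma_{c'}-\sigma_{cc'}),\ \sigma_{t_0},\ \sigma_{t_1},\ \sigma_{t_2}\Bigr).
$$
Each term of the sum is nonnegative, because $\gamma_{5cc'}=\gamma_5+\gamma_{5c}+\gamma_{5c'}$. So the first coordinate vanishes if and only if $\gamma_5=0$ and $\partial(\gamma_c,\gamma_{c'})=0$ for all $(c,c')\in\mathcal L$. In that case $\sigma_c(d)=\rk\gamma_c$ for all $c\in C$.

By Theorem \ref{realize}, applied to the primes $5,c_1,\dots,c_k$, we can have $\gamma_5=0$ and prescribe the $\gamma_{c_i}$ arbitrarily, on a set of positive lower density. By Theorem \ref{encode}, Proposition \ref{computes} therefore holds for the new $\bu$ and $D$. The proofs of Theorems \ref{universal} and \ref{undecidable} now apply with the functions $\delta_p$ omitted.
\end{proof}

\begin{rem}
The number $m$ given by our construction is very large, and we do not know the least $m$ for which Theorem \ref{undecidable} holds. The proof relies on cyclic $4$-isogenies. It says nothing about tuples of curves without rational $2$-torsion, or about Mordell--Weil ranks. We have not removed the condition $D\mid d$ from Theorem \ref{sha}.
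\end{rem}

\end{document}
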